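\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Fl}{\mathcal{F}\!\ell}
\newcommand{\tFl}{\widetilde{\Fl}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
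\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[The mod $p$ Satake transform for all weights and depths]{Geometrization of the mod $p$ Satake transform \\ for arbitrary weights and arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cass and Xu computed the convolution product and the Satake transform of a parahoric mod $p$ Hecke algebra by means of constant sheaves on Schubert schemes, and asked for a geometrization with non-trivial weights. Using mod $p$ Kummer sheaves, we extend both formulas to the pro-$p$ Iwahori Hecke algebra and to any two irreducible weights of any parahoric subgroup, for every Levi subgroup and in both equal and mixed characteristic. For a special parahoric this geometrizes the Satake isomorphism of Herzig and Henniart--Vign\'eras in every irreducible weight. We also prove that the formula for the Satake transform persists for Moy--Prasad subgroups of every depth, in a basis obtained by reducing intersection cohomology modulo $p$.
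\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a nonarchimedean local field with residue field $k=\mathbb{F}_q$ of characteristic $p$, let $G$ be a connected reductive $F$-group, and put $C=\overline{\mathbb{F}}_p$. A \emph{weight} of a compact open subgroup $K\subset G(F)$ is an irreducible smooth $C$-representation of $K$. For two weights $V,V'$, let $\cH_K(V,V')$ be the space of compactly supported functions $f\colon G(F)\to\Hom_C(V,V')$ with $f(h'gh)=h'f(g)h$ for $h,h'\in K$. We write $\cH_K(V)$ if $V=V'$, and $\cH_K$ if both weights are trivial. For a parabolic subgroup $P=MU$, put $K_M=M(F)\cap K$ and $V_M=V^{U(F)\cap K}$. The Satake transform is
\[
\cS\colon \cH_K(V,V')\to\cH_{K_M}(V_M,V'_M),\qquad \cS(f)(m)=\sum_{u\in U(F)/U(F)\cap K}f(mu)|_{V_M}.
\]

When $K$ is parahoric, the constant sheaves on Schubert schemes give a basis $\{\phi_w\}$ of $\cH_K$. Cass and Xu proved that this basis is closed under convolution, and that $\cS(\phi_w)$ is obtained by restricting $\phi_w$ to the closed attractor of a $\Gm$-action \cite[Theorems 1.1 and 1.2]{CX}. They asked how to geometrize $\cH_K(V)$ for non-trivial $V$ \cite[Remark 1.5]{CX}, and they predicted an extension to the pro-$p$ Iwahori subgroup \cite[\S1.2]{CX}. In this paper we carry out both extensions, and we show that their formula for $\cS$ holds at every depth. There is no hypothesis on $G$, on $p$, or on the characteristic of $F$.

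\subsection{Main results}
Let $A$ be a maximal $F$-split torus. Let $\breve F$ be the completed maximal unramified extension of $F$, with Frobenius $\sigma$. Fix a maximal $\breve F$-split $F$-torus $S\supset A$, with centralizer $T$ and normalizer $N$, and let $W$ be the Iwahori--Weyl group over $\breve F$. We write $\dot w\in N(\breve F)$ for a lift of $w\in W$, taken in $N(F)$ if $w\in W^\sigma$. An alcove in the apartment of $A$ determines an Iwahori subgroup $I$, its pro-$p$ radical $I_1$, and simple affine roots $\alpha_s$ indexed by the simple reflections $s\in W$. Convolution in $\cH_{I_1}$ is normalized so that $I$ has volume one.

\subsubsection{Convolution}
Let $n\in N(F)$ lift $w$, and let $\chi\colon I/I_1\to C^\times$ be a character. These data define a rank one Kummer local system on a torus torsor over the Schubert cell of $w$. Its underived direct image to the closure has a trace function $\phi_{n,\chi}$, and these functions, taken up to scalars, form a basis of $\cH_{I_1}$.

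\begin{theorem}[Theorem \ref{thm-prop}]\label{main-conv}
Let $n_1,n_2,n\in N(F)$ lift $w_1$, $w_2$ and their Demazure product $w_1\star w_2$. Then
\[
\phi_{n_1,w_2\chi}*\phi_{n_2,\chi}=\phi_{n_2,\chi}(n_1^{-1}n)\cdot\phi_{n,\chi}.
\]
\end{theorem}

All other products of basis elements vanish by orthogonality of characters. The scalars here and below can be read off from a reduced word, see \eqref{eq-values}.

\subsubsection{Satake transform}
Let $P=MU$ be the attractor of a cocharacter $\lambda$ of $A$, with $M$ the centralizer of $\lambda$. Let $W_M\subset W$ be the Iwahori--Weyl group of $M$. For $x\in W$ and a simple reflection $s$, put
\[
x\bullet s=\begin{cases}xs,&\text{if }\langle x\alpha_s,\lambda\rangle<0,\text{ or if }\langle x\alpha_s,\lambda\rangle=0\text{ and }xs>x,\\ x,&\text{otherwise.}\end{cases}
\]
For a reduced word $w=\tau s_1\cdots s_d$, with $\tau$ of length zero, put $x\bullet w=(\cdots(x\tau\bullet s_1)\cdots)\bullet s_d$. This does not depend on the word (Lemma \ref{lem-dense}).

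\begin{theorem}[Theorem \ref{thm-prop}]\label{main-satake}
Let $n\in N(F)$ lift $w$, and put $x=1\bullet w$. The Satake transform of $\cH_{I_1}$ satisfies
\[
\cS(\phi_{n,\chi})=\begin{cases}\phi_{n,\chi}(\dot x)\cdot\phi^M_{\dot x,\chi},&x\in W_M,\\0,&x\notin W_M.\end{cases}
\]
\end{theorem}

Both theorems come from isomorphisms of mod $p$ \'etale sheaves (Theorems \ref{thm-conv} and \ref{thm-CT}).

\subsubsection{Weights}
Let $K$ be the parahoric subgroup of any facet in the apartment of $A$. Choose $I\subset K$ so that $\lambda$ is dominant for the corresponding Borel subgroup of the reductive quotient of $K$. Let $\Delta_K$ be the set of simple reflections of $W^\sigma$ represented in $K$. Let $W_K$ be the group they generate, $w_K$ its longest element, and $\epsilon$ the sign character of $W^\sigma$.

For a weight $V$, the space $V^{I_1}$ is a line. Let $\chi_V$ be the character of $I$ on this line, and let $\Sigma(V)$ be the set of $s\in\Delta_K$ such that the Hecke operator of $I_1\dot sI_1$ does not kill it. For example, if the reductive quotient is split and $V$ has $q$-restricted highest weight $\nu$, then $\Sigma(V)$ corresponds to the simple roots with $\langle\nu,\alpha^\vee\rangle=q-1$.

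Call $w\in W^\sigma$ \emph{admissible} for $(V,V')$ if it is longest in $W_KwW_K$ and $K\dot wK$ supports a nonzero element of $\cH_K(V,V')$. Put
\[
D(w)=W_{\Sigma(V'^*)}\,w\,W_{\Sigma(V)},\qquad y=w_{K_M}w_K,
\]
where $W_\Sigma$ is the group generated by $\Sigma$. To each lift $n$ of an admissible element we attach $\theta_n\in\cH_K(V,V')$, one of whose matrix coefficients is an alternating sum of the trace functions above. We put $\theta_n=0$ for all other $n$. Likewise $\theta^M_{\dot x}=0$ unless $x$ lies in $W_M$ and is admissible for $(V_M,V'_M)$. Normalizations, including that of $\dot y$, are fixed in \S\ref{sect-coeff} and \S\ref{sect-formulas}.

\begin{theorem}[Theorem \ref{thm-weights}]\label{main-weights}
The $\theta_{\dot w}$ with $w$ admissible form a basis of $\cH_K(V,V')$. If $n$ lifts an admissible element $w$, then
\[
\cS(\theta_n)=\sum_{v\in D(w)}\epsilon(vw^{-1})\,\phi_{n,\chi_V}(\dot y^{-1}\dot x_v)\cdot\theta^M_{\dot x_v},\qquad x_v=y\bullet v.
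\]
Convolution is given by the similar formula \eqref{eq-conv-weights}. If the sets $\Sigma$ of the weights involved are empty, each formula has a single term.
\end{theorem}

For trivial weights we recover \cite[Theorems 1.1 and 1.2]{CX}, and we find in addition that $\cS(\phi_w)$ is zero or the basis element indexed by $y\bullet w$. For general pairs of weights, no choice of basis of $\cH_K(V,V')$ gives a one-term formula (Example \ref{ex-SL2}).

\subsubsection{Special parahorics}
Suppose that $K$ is special and $M=C_G(A)$. Let $\Lambda_-$ be the monoid of anti-dominant elements of $\Lambda=M(F)/K_M=W_M^\sigma$. If $z\in\Lambda$ fixes $\chi_V$, let $e^{\dot z}\in\cH_{K_M}(V_M)$ be the function supported on $\dot zK_M$ with value $1$ at $\dot z$.

\begin{theorem}[Theorem \ref{thm-special}]\label{main-special}
Let $V$ be any weight of $K$. For each $z\in\Lambda_-$ fixing $\chi_V$ there is a mod $p$ sheaf $\cE^V_{\dot z}$ whose trace function is a matrix coefficient of an element $\psi_{\dot z}\in\cH_K(V)$, and whose constant term is a rank one local system supported over the point $z$. The $\psi_{\dot z}$ form a basis, and
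\[
\cS(\psi_{\dot z})=e^{\dot z},\qquad \psi_{\dot z_1}*\psi_{\dot z_2}=\psi_{\dot z_1\dot z_2}.
\]
\end{theorem}

\subsubsection{Positive depth}
Finally, let $K$ be a Moy--Prasad subgroup of positive depth, for instance a principal congruence subgroup. Let $\sK$ be the corresponding subgroup of the loop group $LG$, and let $\sS\subset LS$ be the torus of Teichm\"uller lifts. The Schubert cells are now replaced by the orbits $O=\sS\sK g\sS\sK/\sK$, which vary in continuous families. Each orbit maps onto a torus $\mathsf{T}_g$. A character $\chi$ of $\mathsf{T}_g(k)$ therefore gives an $\ell$-adic intersection complex on $\overline O$, with trace function $\Phi_{g,\chi}$. Let $Z$ be the closure of $\lim_{t\to\infty}\lambda(t)\eta\lambda(t)^{-1}$, where $\eta$ is the generic point of $O$, and put $Z=\emptyset$ if this limit does not exist. For a Schubert scheme, the same definition gives the closed attractor of \cite{CX}.

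\begin{theorem}[Theorem \ref{thm-depth}]\label{main-depth}
The values of the $\Phi_{g,\chi}$ are algebraic integers, and their reductions modulo a prime above $p$ form a basis of $\cH_K$. For $m\in M(F)$,
\[
\cS(\Phi_{g,\chi})(m)\equiv\begin{cases}\Phi_{g,\chi}(m),&m\in Z\\0,&m\notin Z\end{cases}\pmod q.
\]
\end{theorem}

We have no Demazure resolution in this setting. The theorem follows instead from a divisibility statement for arbitrary affine varieties with a $\Gm$-action (Proposition \ref{prop-div}).

\begin{remark}
The sums in Theorem \ref{main-weights} are not claimed to be free of cancellation, and reducible representations $V$ are not treated. At positive depth we obtain neither a convolution formula nor a statement about mod $p$ sheaves.
\end{remark}

\subsection{Background}
\subsubsection{Hecke algebras}
The mod $p$ Satake isomorphism is due to Herzig \cite{He} and Henniart--Vign\'eras \cite{HV}. For special $K$, Abe--Herzig--Vign\'eras \cite{AHV} computed $\cS$ for all pairs of weights and all Levi subgroups, extending work of Herzig and of Ollivier \cite{Ol}. So the identities of functions in Theorem \ref{main-special} are known, and what is new there is the sheaves. To our knowledge, no general formula was available for non-trivial weights of non-special parahorics, or in arbitrary depth.

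We take from \cite{Ol,AHV} the idea of studying weights through $\cH_{I_1}$. Up to normalization, the $\phi_{n,\chi}$ are the isotypic components of the elements $T_w^*$ of Vign\'eras \cite{Vi}. As an identity of functions, Theorem \ref{main-conv} thus amounts to her braid and quadratic relations.

\subsubsection{Sheaves and constant terms}
Constant terms of mod $p$ sheaves were introduced by Cass--P\'epin \cite{CP}, who computed them through the Bia\l ynicki-Birula decomposition of a resolution. Proposition \ref{prop-div} applies their idea to an equivariant variety built from an alteration. Our treatment of Kummer sheaves on Demazure schemes is modelled on the $\ell$-adic theory, as in Lusztig--Yun \cite{LY}, and the operation $\bullet$ is a folded alcove walk of the kind studied in \cite{PRS}. As in \cite{CX}, we do not use the perverse t-structure on mod $p$ sheaves. For its study on Witt vector flag varieties, see \cite{CL}.

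\section{Geometric results}

\subsection{Extended affine flag varieties}
\subsubsection{Notations}\label{sect-notation}
Until \S\ref{sect-div}, we work with perfect schemes over $\overline k$, and $\bA^1$, $\mathbb{P}^1$, $\Gm$ denote perfections. Sheaves have coefficients in a large finite subfield of $C$. In particular, a rank one local system has finite order prime to $p$.

Let $LG$ be the Witt vector or power series loop group. Let $\sI\subset LG$ be the Iwahori group with $\sI(k)=I$, and let $\sI_1$ be its pro-unipotent radical. Then $\sI=\sI_1\rtimes\sS$, and $\tFl=LG/\sI_1$ is an $\sS$-torsor over the affine flag variety $\Fl=LG/\sI$. For $w\in W$, let $X_w^\circ=\sI\dot w\sI/\sI_1$. Its closure $X_w$ is the preimage of the Schubert scheme $\Fl_w$. For a simple reflection $s$, let $\sP_s\supset\sI$ be the minimal parahoric, and let $\alpha_s^\vee\colon\Gm\to\sS$ be the coroot of its reductive quotient. An \emph{$s$-line} is a subscheme $g\sP_s/\sI\cong\mathbb{P}^1$ of $\Fl$.

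The group $\sI_M=LM\cap\sI$ is an Iwahori group for $M$ with the same torus $\sS$. We let $\Gm$ act on quotients of $LG$ through conjugation by $\lambda$, and we write $U^-$ for the opposite unipotent radical. We use the following facts from \cite[\S\S2.1--2.3]{CX}.
\begin{enumerate}
\item[(a)] The scheme $\Fl_w$ is normal and is the union of the cells indexed by $v\le w$.
\item[(b)] The Demazure map of a reduced word for $w$ and the convolution map of $(w_1,w_2)$ are perfectly proper, with images $\Fl_w$ and $\Fl_{w_1\star w_2}$. They push the structure sheaf forward to the structure sheaf, so their fibers are connected.
\item[(c)] The scheme $\Fl_w$ has a normal projective $\Gm$-equivariant deperfection. By Sumihiro's theorem, it is therefore covered by invariant affine open subsets.
\item[(d)] The fixed locus in $\Fl$ is the disjoint union of the $LM$-orbits of the points $x\in W_M\backslash W$. The points tending to a fixed point $g$ as $t\to0$ (resp.\ $t\to\infty$) form the orbit $LU\cdot g$ (resp.\ $LU^-\cdot g$). See also \cite[Theorem 5.2]{AGLR}.
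\end{enumerate}

\subsubsection{Sheaves of rank one}
The functor $j_*$ is always underived.

\begin{lem}\label{lem-rank1}
Let $j\colon Y^\circ\to Y$ be a dense open subset of a normal variety, and let $\cK$ be a rank one local system on $Y^\circ$.
\begin{enumerate}
\item The locus $Y'$ where $j_*\cK$ has nonzero stalks is the largest open subset to which $\cK$ extends as a local system, and $j_*\cK|_{Y'}$ is this extension.
\item The formation of $j_*\cK$ commutes with external tensor products.
\item If $Y_0\subset Y$ is closed and connected and $H^0(Y_0,j_*\cK)\ne0$, then $Y_0\subset Y'$, and this group maps isomorphically to the stalk at every point of $Y_0$.
\item If $Y=\bA^1$ and $Y^\circ$ is the complement of a point, then $R\Gamma_c(\bA^1,j_*\cK)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By normality, $Y^\circ$ has connected preimage in every connected \'etale $Y$-scheme. So a stalk is nonzero exactly when $\cK$ becomes trivial over an \'etale neighborhood of the point, and then $j_*\cK$ is constant of rank one on that neighborhood. This gives (1). An external product extends near a point only if both factors do, as one sees by restricting to general slices. This gives (2). The support of a section on $Y_0$ is closed, and it is open by (1), whence (3).

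In (4), the sheaf $j_*\cK$ is a direct summand of the direct image of the constant sheaf under a map $t\mapsto a+t^e$ with $p\nmid e$. The constant mod $p$ sheaf on $\bA^1$ has no compactly supported cohomology, by the Artin--Schreier sequence on $\mathbb{P}^1$.
\end{proof}

\subsubsection{Kummer sheaves on Schubert schemes}
Let $\cL$ be a multiplicative rank one local system on $\sS$, and put $w\cL=(w^{-1})^*\cL$. For $n\in N(\breve F)$ lifting $w$, define $\pr_n\colon X_w^\circ\to\sS$ by $\pr_n(unt)=t$ for $u\in\sI_1$ and $t\in\sS$. Put
\[
\cE_n=\cE_n(\cL)=j_*\pr_n^*\cL,\qquad j\colon X_w^\circ\to X_w.
\]
This sheaf on $\tFl$ is $(\sI,w\cL)$-equivariant on the left and $(\sS,\cL)$-equivariant on the right. Its stalk at $n$ is trivialized.

Call $s$ \emph{integral} for $\cL$ if $(\alpha_s^\vee)^*\cL$ is trivial. In this case $s\cL=\cL$. In the reductive quotient of $\sP_s$, with $\alpha=\alpha_s$ and a suitable $\dot s$, we have the $\mathrm{SL}_2$-identity
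\begin{equation}\label{eq-SL2}
u_{-\alpha}(a)=u_\alpha(a^{-1})\,\dot s\,\alpha^\vee(a)\,u_\alpha(a^{-1}).
\end{equation}
Hence $\cE_{\dot s}(\cL)$ is a local system on $X_s$ if $s$ is integral, and otherwise it is ramified along $X_1$ and vanishes there. The same dichotomy holds after pulling back along a local section of $\sP_s\to\sP_s/\sI$ or of $\sP_s\to\sI\backslash\sP_s$, since such a section differs from $u_{-\alpha}$ near the base point by a map to $\sI$. These pullbacks are therefore again of the form $j_*\cK$.

\subsection{Demazure resolutions and convolution}
Suppose that $\cF_1$ is right $\cL'$-equivariant and $\cF_2$ is left $\cL'$-equivariant. Then $\cF_1\boxtimes\cF_2$ descends to a sheaf $\cF_1\widetilde\boxtimes\cF_2$ on $LG\times^{\sI}\tFl$. Its derived direct image under multiplication is the convolution $\cF_1*\cF_2$, which is associative.

\begin{lem}\label{lem-stalk}
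Let $\cF=\cE_n(s\cL)$ and $g\in LG(\overline k)$. The $s$-line $\bL$ through $g$ meets two cells, indexed by $v<vs$. Let $b$ represent its unique point in the smaller cell. Then restriction to $b$ gives
\[
(\cF*\cE_{\dot s}(\cL))_g\cong\cF_b\otimes\cE_{\dot s}(\cL)_{b^{-1}g}[0].
\]
\end{lem}

\begin{proof}
The left side is the cohomology of the sheaf $h\mapsto\cF_h\otimes(\cE_{\dot s})_{h^{-1}g}$ on $\bL$. The affine line $\bL\setminus\{b\}$ lies in one cell, where $\cF$ is zero or a rank one local system. So Lemma \ref{lem-rank1}(4) shows that this affine line contributes nothing.
\end{proof}

Given a reduced word $w=\tau s_1\cdots s_d$ and $\cL$, call the $i$th letter \emph{integral} if $s_i$ is integral for $s_{i+1}\cdots s_d\cL$. Omitting integral letters does not change which of the remaining letters are integral.

\begin{prop}\label{prop-Dem}
Let $n$ lift $w$, and fix a reduced word for $w$.
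\begin{enumerate}
\item If $ws>w$, then $\cE_n(s\cL)*\cE_{\dot s}(\cL)\cong\cE_{n\dot s}(\cL)$.
\item For $v\le w$, the following are equivalent: \textup{(i)} $\cE_n(\cL)_{\dot v}\neq0$; \textup{(ii)} every subword with product $v$ omits only integral letters; \textup{(iii)} some reduced subword for $v$ omits only integral letters.
\item For $v\le w$ we have $\cE_n(\cL)|_{X_v}\cong\cE_{\dot v}(\cL)\otimes\cE_n(\cL)_{\dot v}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The convolution lies in degree $0$ by Lemma \ref{lem-stalk}. By Lemma \ref{lem-rank1}(2), the sheaf $\cE_n\widetilde\boxtimes\cE_{\dot s}$ is the direct image of its restriction to the twisted product of the open cells. Multiplication identifies this restriction with $\pr_{n\dot s}^*\cL$ on $X_{ws}^\circ$, and underived direct images compose.

(2) By (1), $\cE_n$ is the direct image of $\cE_{\dot\tau}\widetilde\boxtimes\cE_{\dot s_1}\widetilde\boxtimes\cdots\widetilde\boxtimes\cE_{\dot s_d}$ under the Demazure map. A subword with product $v$ gives a point in the fiber over $\dot v$, and the stalk there is nonzero exactly when the omitted letters are integral. So (i) implies (ii) by Lemma \ref{lem-rank1}(3). Clearly (ii) implies (iii).

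We deduce (i) from (iii) by induction on $d$. Write $w=w's$ with $s=s_d$, and let $v_0$ be the smaller of $v$ and $vs$. If $v=v_0$, the subword omits the last letter, so $s$ is integral. By Lemma \ref{lem-stalk}, it therefore suffices in all cases to find a reduced subword of $w'$ for $v_0$ that omits only integral letters. This is immediate unless the last letter is omitted and $vs<v$. In that case write the subword as $v=\tau t_1\cdots t_c$. By the exchange condition, $vs$ is obtained by deleting a letter $t_j$ with $t_{j+1}\cdots t_c\,\alpha_s=\alpha_{t_j}$. This letter is integral because $s$ is.

(3) If $(\cE_n)_{\dot v}=0$, then $\cE_n$ vanishes on $X_v^\circ$, hence on $X_v$ by Lemma \ref{lem-rank1}(1). Otherwise, equivariance identifies the two sides on $X_v^\circ$. The resulting adjunction map from left to right is an isomorphism wherever the left side is nonzero. By (iii), applied to a subword of a subword, the left side is nonzero wherever the right side is.
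\end{proof}

\begin{theorem}\label{thm-conv}
Let $n_1,n_2,n$ lift $w_1$, $w_2$ and $w=w_1\star w_2$. There is a canonical isomorphism
\[
\cE_{n_1}(w_2\cL)*\cE_{n_2}(\cL)\cong\cE_n(\cL)\otimes\cE_{n_2}(\cL)_{n_1^{-1}n}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem-stalk}, restriction to $b=1$ gives $\cE_{\dot s}(s\cL)*\cE_{\dot s}(\cL)\cong\cE_{\dot s}(s\cL)_1\otimes\cE_{\dot s}(\cL)$. This is $\cE_{\dot s}(\cL)$ if $s$ is integral, and zero otherwise.

Now factor $\cE_{n_2}$ along a reduced word, and convolve $\cE_{n_1}$ with one letter at a time. A letter that increases the length is appended, by Proposition \ref{prop-Dem}(1). Any other letter is absorbed if it is integral, and kills the product if it is not. The appended letters form a reduced subword for $w_1^{-1}w$. By Proposition \ref{prop-Dem}(2), the two sides are therefore either both zero or both isomorphic to $\cE_n$.

In the second case, Lemma \ref{lem-rank1}(3) identifies the stalk of the convolution at $n$ with the stalk of $\cE_{n_1}\widetilde\boxtimes\cE_{n_2}$ at $(n_1,n_1^{-1}n)$. This normalizes the isomorphism, since the automorphisms of $\cE_n$ are scalars.
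\end{proof}

\subsection{Cohomology of generalized Mirkovi\'c--Vilonen cycles}
\subsubsection{Sources}
Let $Y$ be an irreducible separated variety with a $\Gm$-action, covered by invariant affine open subsets. Let $\eta$ be its generic point. The \emph{source} $Z$ of $Y$ is the closure of $\lim_{t\to\infty}t\eta$ if this limit exists, and is empty otherwise. A nonzero function $f$ has \emph{degree} $a$ if $f(tg)=t^af(g)$.

\begin{lem}\label{lem-source}
A nonempty invariant affine open subset $\Omega$ meets $Z$ if and only if it has no function of positive degree. In this case, $(t,g)\mapsto t^{-1}g$ extends to a map $H\colon\bA^1\times\Omega\to\Omega$, and $r=H(0,-)$ is a retraction onto $Z\cap\Omega$. If $\lim_{t\to0}tg$ exists and lies in $Z$, then $g$ is fixed.
\end{lem}

\begin{proof}
The set $\Omega$ meets $Z$ if and only if $\lim_{t\to\infty}t\eta$ exists in $\Omega$, which means that there are no positive degrees. Then $H$ exists, and $r$ retracts $\Omega$ onto its fixed locus. This locus is thus irreducible with generic point $r(\eta)$. If $\lim_{t\to0}tg\in\Omega$, then $g\in\Omega$ and all functions of negative degree vanish at $g$, so $g$ is fixed.
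\end{proof}

\subsubsection{The dense orbit}
Put $\sJ=LU^-\cdot\sI_M$. By \S\ref{sect-notation}(d) and the Bruhat decomposition for $M$, the orbits $\sJ x$ for $x\in W$ partition $\Fl$ into locally closed subsets. Let $Z_x\subset\Fl$ be the closure of $\sI_Mx$.

\begin{lem}\label{lem-dense}
For $y,w\in W$, the orbit of $y\bullet w$ is the unique $\sJ$-orbit which meets $\dot y\Fl_w$ in a dense open subset. In particular, $y\bullet w$ is independent of the reduced word, and it lies in $W^\sigma$ if $y$ and $w$ do.
\end{lem}

\begin{proof}
Exactly one of the root subgroups of $\pm x\alpha_s$ lies in $\sJ$. By the definition of $\bullet$, its dense orbit on the $s$-line through $x$ contains $x\bullet s$. Hence $\sJ(x\bullet s)$ is dense in every $s$-line meeting $\sJ x$. If $ws>w$, then $\dot y\Fl_{ws}$ is the union of the $s$-lines meeting $\dot y\Fl_w$. We conclude by induction on the length.
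\end{proof}

\subsubsection{Constant terms}
Consider the natural maps
\[
\tFl_M\xleftarrow{\ \rho\ }LP/(LP\cap\sI_1)\xrightarrow{\ \iota\ }\tFl,
\]
and put $\CT=R\rho_!\,\iota^*$. For $g\in\tFl(\overline k)$ lying over a fixed point of $\Fl$, put $\Gamma_g(\cF)=R\Gamma_c(LU\cdot g,\cF)$. If $g\in\tFl_M$, this is the stalk of $\CT(\cF)$ at $g$. We write $\dot y\cF$ for the left translate of $\cF$ by $\dot y$.

\begin{lem}\label{lem-support}
If $n$ lifts $w$, then $\Gamma_g(\dot y\cE_n)=0$ unless $g$ lies over $Z_{y\bullet w}$.
\end{lem}

\begin{proof}
This is clear if $w$ has length zero. By Proposition \ref{prop-Dem}(1), it suffices to show the following: if $\Gamma_h(\cF)$ vanishes for $h$ outside $Z_x$, then $\Gamma_g(\cF*\cE_{\dot s})$ vanishes for $g$ outside $Z_{x\bullet s}$.

Write $g=m\dot v$ with $m\in M(\breve F)$, and put $a(g)=\langle v\alpha_s,\lambda\rangle$. Let $\bL$ be the $s$-line through $g$, and let $\mathsf{U}_{\bL}=LU\cap g\sP_sg^{-1}$. If $a(g)=0$, then $\bL$ is pointwise fixed, and $\mathsf{U}_{\bL}$ has trivial image in the reductive quotient of $g\sP_sg^{-1}$. Otherwise $\bL$ has the two fixed points $m\dot v$ and $m\dot v\dot s$, at which $a$ has opposite signs. The image of $\mathsf{U}_{\bL}$ is then the root group fixing the point with $a>0$.

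By base change, $\Gamma_g(\cF*\cE_{\dot s})$ is the compactly supported cohomology of
\[
Y=\{(h,g')\in\Fl\times(LU\cdot g):h\in g'\sP_s/\sI\}
\]
with coefficients $\cF_h\otimes(\cE_{\dot s})_{h^{-1}g'}$.

Suppose $a(g)<0$. The nonempty fibers of $(h,g')\mapsto h$ are translates of $\mathsf{U}_{\bL}\cdot g\cong\bA^1$. The factor $\cF_h$ is constant on each of them. So the cohomology vanishes by Lemma \ref{lem-rank1}(4).

Suppose $a(g)\ge0$, so that $\mathsf{U}_{\bL}$ fixes $g$. The $LU$-orbits in $Y$ are those of the points $(h,g)$ with $h\in\bL$ fixed by $\Gm$. They form two strata if $a(g)>0$, and they are the fibers of a map $Y\to\bL$ if $a(g)=0$. The orbit of $(h,g)$ projects isomorphically onto $LU\cdot h$. Its cohomology is $\Gamma_h(\cF)\otimes(\cE_{\dot s})_{h^{-1}g}$, for any lift of $h$ to $\tFl$.

Thus if $\Gamma_g(\cF*\cE_{\dot s})\ne0$, then $a(g)\ge0$ and $\bL$ contains a point $h\in Z_x$. We have $a(h)=\langle x\alpha_s,\lambda\rangle$, and there are three cases.
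\begin{itemize}
\item If $a(h)>0$, then $g$ lies over $h$, and $x\bullet s=x$.
\item If $a(h)<0$, then $g$ lies over the other fixed point of $\bL$. The $LM$-equivariant map $m\dot x\mapsto m\dot x\dot s$ sends $Z_x$ into $Z_{xs}$, and $x\bullet s=xs$.
\item If $a(h)=0$, the root subgroup in the proof of Lemma \ref{lem-dense} lies in $\sI_M$. So the union of the $s$-lines meeting $Z_x$ is $Z_{x\bullet s}$.
\end{itemize}
In each case $g$ lies over $Z_{x\bullet s}$.
\end{proof}

\begin{theorem}\label{thm-CT}
Let $y\in W$ satisfy $LM\cap\dot y\sI\dot y^{-1}=\sI_M$. Let $n$ lift $w$, and put $x=y\bullet w$. If $x\notin W_M$, then $\CT(\dot y\cE_n(\cL))=0$. If $x\in W_M$, then the source of $\dot yX_w$ is $X_x^M$, and there is a canonical isomorphism
\[
\CT(\dot y\cE_n(\cL))\cong\cE^M_{\dot x}(\cL)\otimes\cE_n(\cL)_{\dot y^{-1}\dot x}.
\]
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem-support}. Assume $x\in W_M$, and put $\cF=\dot y\cE_n$, $Y=\dot yX_w$, $Z=X_x^M$ and $Z^\circ=X_x^{M,\circ}$.

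By Lemma \ref{lem-dense}, $Y\cap(LU^-\cdot Z^\circ)$ is dense and open in $Y$. The limit as $t\to\infty$ maps this set to $Z^\circ$. It does so surjectively, because $Y$ is stable under $\sI_M$, which acts transitively on $Z^\circ$. Hence $Z$ is the source of $Y$. By Lemma \ref{lem-source}, $Y\cap(LU\cdot g)=\{g\}$ for $g\in Z$. Together with Lemma \ref{lem-support}, this shows that the restriction map $\CT(\cF)\to\cF|_Z$ is an isomorphism.

It remains to identify $\cF|_Z$. If $\cF_{\dot x}=0$, then $\cF$ vanishes on $Z^\circ$ and hence on $Z$. Otherwise, equivariance identifies $\cF$ on $Z^\circ$ with $\cE'=\cE^M_{\dot x}\otimes\cF_{\dot x}$. The adjunction map $\cF|_Z\to\cE'$ is an isomorphism wherever $\cF$ is nonzero. So we must show that $\cE'_g\ne0$ implies $\cF_g\ne0$.

Choose an invariant affine open neighborhood $\Omega\subset Y$ of $g$, with $H$ and $r$ as in Lemma \ref{lem-source}. Put $\Omega^\circ=r^{-1}(Z^\circ)$. The locus where $\cF$ is nonzero is open and invariant and contains $Z^\circ$, so it contains $\Omega^\circ$. Now $H$ is an $\bA^1$-homotopy on $\Omega^\circ$ between the identity and $r$. Since $H^1(-,\mathbb{Z}/e)$ is $\bA^1$-invariant for $p\nmid e$, we get $\cF\cong r^*\cE'$ on $\Omega^\circ$. If $\cE'_g\ne0$, then $r^*\cE'$ extends this local system to a neighborhood of $g$. Thus $\cF_g\neq0$ by Lemma \ref{lem-rank1}(1).
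\end{proof}

\subsubsection{Attractors over finite fields}\label{sect-div}
In this subsection, varieties are of finite type over $k$ and $\ell\ne p$. Intersection complexes are placed in degree $0$ on the open stratum.

\begin{prop}\label{prop-div}
Let $\Omega$ be a geometrically integral affine variety with a $\Gm$-action. Let $\cK$ be an equivariant rank one $\Ql$-local system of finite order on a smooth dense invariant open subset.
\begin{enumerate}
\item The Frobenius eigenvalues on the stalks of $\IC(\cK)$ are algebraic integers.
\item Suppose that $\Omega$ has a function of positive degree. Let $x\in\Omega(k)$ be a fixed point, and let $\Omega_x^+$ be the closed set of points tending to $x$ as $t\to0$. Then the Frobenius eigenvalues on $H_c^*(\Omega^+_{x,\overline k},\IC(\cK))$ are $q$ times algebraic integers.
\end{enumerate}
\end{prop}

\begin{proof}
Both statements can be checked after a finite extension of $k$, so we enlarge $k$ freely. Choose generators $f_1,\dots,f_c$ of the coordinate ring, of degrees $a_1,\dots,a_c$. Let $\overline\Omega\subset\mathbb{P}^c$ be the resulting compactification.

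Apply \cite[Theorem 4.1]{dJ} to the normalization of $\overline\Omega$ in a cover trivializing $\cK$. We obtain an alteration $Y\to\overline\Omega$, with $Y$ smooth, projective and geometrically connected, such that $\cK$ is generically trivial on $Y$ and the divisors of the $f_i$ are supported on a strict normal crossings divisor $E$. Consider the equivariant rational map
\[
Y\times\mathbb{P}^1\dashrightarrow\overline\Omega,\qquad(g,t)\mapsto[1:t^{a_1}f_1(g):\dots:t^{a_c}f_c(g)],
\]
where $\Gm$ acts on the factor $\mathbb{P}^1$. Its base ideal is monomial with respect to the divisor $(E\times\mathbb{P}^1)\cup(Y\times\{0,\infty\})$. Such an ideal becomes invertible after finitely many blow-ups of intersections of boundary components \cite{Go}. These centers are smooth and invariant. We thus get an equivariant surjection $\pi\colon Y'\to\overline\Omega$ from a smooth projective geometrically connected variety.

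By equivariance, $\pi^*\cK$ is generically trivial, hence trivial since $Y'$ is normal. So $\cK$ embeds generically into $\pi_*\Ql$, and a shift of $\IC(\cK)$ is a constituent of a perverse cohomology sheaf of $R\pi_*\Ql$. Over $\overline k$, the complex $R\pi_*\Ql$ is the sum of its shifted perverse cohomology sheaves, and these are semisimple \cite[5.3.8, 5.4.5]{BBD}. Consequently, for any subvariety $B\subset\Omega$, the Frobenius module $H^*_c(B_{\overline k},\IC(\cK))$ is a subquotient of $H_c^*(\pi^{-1}(B)_{\overline k},\Ql)$. The eigenvalues on the compactly supported cohomology of a variety are algebraic integers \cite[XXI, 5.2.2]{SGA7}. Taking $B$ to be a point proves (1).

For (2), take $B=\Omega_x^+$. By \cite{BB}, $Y'$ is stratified by the attractors of its fixed components $Y'_i$, which are affine bundles over the $Y_i'$, say of rank $d_i$. The set $\pi^{-1}(B)$ is the union of the restrictions of these bundles to $Y'_i\cap\pi^{-1}(x)$. If $d_i=0$, the repeller of $Y_i'$ is dense in $Y'$. If such a component met $\pi^{-1}(\Omega)$, the generic point of $\Omega$ would have a limit in $\Omega$ as $t\to\infty$. This is impossible in the presence of a function of positive degree. Hence only bundles of positive rank occur, and each contributes a factor $q^{d_i}$ to the eigenvalues.
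\end{proof}

\section{Applications to mod \texorpdfstring{$p$}{p} Hecke algebras}

\subsection{Mod \texorpdfstring{$p$}{p} Hecke algebras}
\subsubsection{The function-sheaf dictionary}
For constructible sheaves with coefficients in a finite field of characteristic $p$, the functor $Rf_!$ corresponds to summing trace functions over the rational points of the fibers \cite[Fonctions $L$ mod $\ell^n$ et modulo $p$]{SGA}. By Lang's theorem, $\tFl(k)=G(F)/I_1$ and $\sS(k)=I/I_1$.

For a character $\chi$ of $\sS(k)$, let $\cL_\chi$ be the multiplicative local system with trace function $\chi$. For $n\in N(F)$ lifting $w$, let $\phi_n=\phi_{n,\chi}$ be the trace function of $\cE_n(\cL_\chi)$. It transforms under $I$ by $w\chi$ on the left and by $\chi$ on the right. It is supported on $X_w(k)$ and has value $1$ at $n$. By triangularity, the $\phi_{\dot w,\chi}$ form a basis of $\cH_{I_1}$.

For $v\in W^\sigma$, let $\phi|_v$ be the product of $\phi$ with the characteristic function of $X_v(k)$. Proposition \ref{prop-Dem}(3) gives
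\begin{equation}\label{eq-restrict}
\phi_n|_v=\phi_n(\dot v)\,\phi_{\dot v},\qquad v\le w.
\end{equation}
For $y\in W^\sigma$ as in Theorem \ref{thm-CT} and $f\in\cH_{I_1}$, put
\[
\cS_{\dot y}(f)(m)=\sum_{u\in U(F)/U(F)\cap I_1}f(\dot y^{-1}mu),\qquad m\in M(F).
\]
Thus $\cS_1=\cS$.

\begin{theorem}\label{thm-prop}
\textup{(1)} If $n_1,n_2,n\in N(F)$ lift $w_1$, $w_2$ and $w_1\star w_2$, then
\[
\phi_{n_1,w_2\chi}*\phi_{n_2,\chi}=\phi_{n_2,\chi}(n_1^{-1}n)\,\phi_{n,\chi}.
\]
\textup{(2)} If $n\in N(F)$ lifts $w$ and $x=y\bullet w$, then $\cS_{\dot y}(\phi_{n,\chi})$ equals $\phi_{n,\chi}(\dot y^{-1}\dot x)\,\phi^M_{\dot x,\chi}$ if $x\in W_M$, and is zero otherwise.
\end{theorem}

\begin{proof}
The isomorphisms in Theorems \ref{thm-conv} and \ref{thm-CT} are canonical, so they commute with Frobenius. The rational points of a fiber of the convolution map are indexed by $G(F)/I$, and those of $\rho^{-1}(m)$ by $mU(F)I_1/I_1$. Now take traces.
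\end{proof}

The group $W^\sigma$ has its own simple reflections and length function, and lengths which add in $W^\sigma$ also add in $W$ \cite{Ri}. Let $n=\dot\tau\dot s_1\cdots\dot s_d$ lift a reduced word in $W^\sigma$, and let $n'$ be the product of the factors in a reduced subword. Then
\begin{equation}\label{eq-values}
\phi_{n,\chi}(n')=\prod_{i\text{ omitted}}\phi_{\dot s_i,\,s_{i+1}\cdots s_d\chi}(1).
\end{equation}
Indeed, the two sides vanish together by Proposition \ref{prop-Dem}(2). Otherwise they agree by Lemma \ref{lem-rank1}(3), applied to the fiber of the multiplication map over $n'$.

\subsubsection{Simple reflections}\label{sect-simple}
Let $s$ be a simple reflection of $W^\sigma$. Then $\Fl_s=\sP_s/\sI$ for a parahoric $\sP_s$, and its only rational cells are those of $1$ and $s$. Call $s$ \emph{integral} for $\chi$ if $\phi_{\dot s,\chi}(1)\ne0$. This forces $s\chi=\chi$. Let $\gamma_s$ denote $\phi_{\dot s}$, taken with the character dictated by the convolution in which it appears, and rescaled in the integral case so that $\gamma_s(1)=1$. Theorem \ref{thm-prop}(1) gives the following rules.
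\begin{itemize}
\item If $vs<v$, then $\phi_{\dot v}*\gamma_s$ is $\phi_{\dot v}$ if $s$ is integral, and zero otherwise.
\item If $vs>v$, then $\phi_{\dot v}*\gamma_s$ is a nonzero multiple of $\phi_{\dot v\dot s}$. If $s$ is integral, then $(\phi_{\dot v}*\gamma_s)|_v=\phi_{\dot v}$.
\end{itemize}
For the last identity, use \eqref{eq-restrict} and note that only the coset $\dot vI$ contributes to the value at $\dot v$. In particular, $\gamma_s*\gamma_s$ is $\gamma_s$ if $s$ is integral and zero otherwise. The same rules follow for convolution on the left.

\subsubsection{Matrix coefficients and bases}\label{sect-coeff}
Let $K\supset I$ be a parahoric subgroup. A weight $V$ factors through the reductive quotient of $K$. For any parabolic subgroup of this quotient, the invariants of $V$ under the unipotent radical are irreducible for the Levi factor, and they map isomorphically onto the coinvariants under the opposite radical \cite[\S5]{HV}.

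Fix $n_K\in N(F)\cap K$ lifting $w_K$. We may then choose $\mathbf v\in V^{I_1}$ and $\xi\in(V^*)^{I_1}$ with $\xi(n_K\mathbf v)=1$. Choose $\mathbf v',\xi'$ for $V'$ in the same way. For $f\in\cH_K(V,V')$, put
\[
f^\flat(g)=\xi'(f(g)\mathbf v).
\]
This function transforms under $I$ by $w_K\chi_{V'}$ on the left and by $\chi_V$ on the right. Let $\mu_V$ be the function obtained in this way from the unit of $\cH_K(V)$.

\begin{prop}\label{prop-basis}
The map $f\mapsto f^\flat$ is injective. For each $n\in N(F)$ lifting an admissible element $w$, there is $\theta_n\in\cH_K(V,V')$ with
\begin{equation}\label{eq-theta}
\theta_n^\flat=\sum_{v\in D(w)}\epsilon(vw^{-1})\,\phi_{n,\chi_V}|_v .
\end{equation}
The $\theta_{\dot w}$ form a basis, and the coefficient of $\theta_{\dot w}$ in $f$ equals the coefficient of $\phi_{\dot w}$ in $f^\flat$. Moreover, $\Sigma(V^*)=w_K\Sigma(V)w_K$.
\end{prop}

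\begin{proof}
Injectivity holds because $\mathbf v$ generates $V$ and $\xi'$ generates $V'^*$.

Put $\Sigma=\Sigma(V)$. For $s\in\Delta_K$, the vector $\sum_{h\in I\backslash K}\gamma_s(h)h^{-1}\mathbf v$ is fixed by $I_1$, so it equals $c_s\mathbf v$ for a scalar $c_s$. If $s$ is not integral, then $\gamma_s$ is supported on $I\dot sI$, and $c_s=0$ because either $s\chi_V\ne\chi_V$ or $c_s^2=0$. In particular $s\notin\Sigma$. If $s$ is integral, then $c_s\in\{0,1\}$, and $c_s-1$ is a nonzero multiple of the eigenvalue of the Hecke operator of $I_1\dot sI_1$. So $c_s=0$ exactly when $s\in\Sigma$.

Call $\varphi\in\cH_{I_1}$ \emph{right typical} if it has right character $\chi_V$ and $\varphi*\gamma_s=c_s\varphi$ for all $s\in\Delta_K$. Define \emph{left typical} in the same way, using $\xi'$. Every $f^\flat$ is typical on both sides. Write $\varphi=\sum_v\varphi_v$ with $\varphi_v=b_v\phi_{\dot v}$ and $b_v\in C$. By \S\ref{sect-simple}, $\varphi$ is right typical if and only if, whenever $vs>v$,
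\begin{equation}\label{eq-typical}
\varphi_v=0\quad(s\in\Delta_K\setminus\Sigma),\qquad \varphi_v=-\varphi_{vs}|_v\quad(s\in\Sigma).
\end{equation}
In the second equation each of $\varphi_v$ and $\varphi_{vs}$ determines the other.

Call $w$ \emph{good} if $w\chi_V=w_K\chi_{V'}$, if $w$ is longest in $D(w)$, and if every $v\in D(w)$ satisfies $vs<v$ for $s\in\Delta_K\setminus\Sigma$ and $sv<v$ for $s\in\Delta_K\setminus\Sigma(V'^*)$. By \eqref{eq-restrict}, \eqref{eq-typical} and its left analogue, the right sides of \eqref{eq-theta} for good $w$ form a basis of the functions typical on both sides. The sets $D(w)$ are pairwise disjoint.

We claim that each such function is of the form $f^\flat$. By \eqref{eq-typical}, a right typical $\varphi$ is determined by the $\varphi_v$ with $v$ longest in $vW_K$. The function $\mu_V$ is supported on $K$ and has value $1$ at $n_K$. So its nonzero components are indexed by $w_KW_\Sigma$, and the top one is $\phi_{n_K}$. The same argument on the left gives $W_{\Sigma(V^*)}w_K$, which proves the last assertion of the proposition. If $v$ is longest in $vW_K$, then $\phi_{\dot vn_K^{-1}}*\mu_V$ is right typical, has components in $vW_\Sigma$, and has top component $\phi_{\dot v}$. Hence every right typical $\varphi$ satisfies
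\begin{equation}\label{eq-factor}
\varphi=\Big(\sum_{v\text{ longest in }vW_K}b_v\,\phi_{\dot vn_K^{-1}}\Big)*\mu_V .
\end{equation}
It follows that the annihilator of $\mathbf v$ in $C[K]$ kills $\varphi$ under right translation. If $\varphi$ is also left typical, the annihilator of $\xi'$ kills it under left translation. So there is a $K\times K$-equivariant map from $V'^*\otimes V$ to compactly supported functions on $G(F)$ which sends $\xi'\otimes\mathbf v$ to $\varphi$. Such a map is an element $f\in\cH_K(V,V')$ with $f^\flat=\varphi$.

It remains to see that good and admissible elements coincide. A good $w$ is longest in $W_KwW_K$, and the restriction of $\theta_{\dot w}$ to $K\dot wK$ is nonzero. Conversely, let $w$ be admissible and let $f\ne0$ be supported on $K\dot wK$. A maximal $v$ with $f^\flat_v\ne0$ is good and satisfies $f^\flat(\dot v)\ne0$. Thus $v=w$.
\end{proof}

\subsection{Explicit formulas}\label{sect-formulas}
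Assume that $\lambda$ is dominant for $I$ in the reductive quotient of $K$, so that $U(F)\cap K=U(F)\cap I_1$. Fix $n_{K_M}\in N(F)\cap K_M$ lifting $w_{K_M}$, and put $\dot y=n_{K_M}n_K^{-1}$. In the reductive quotient, $\dot y\sI\dot y^{-1}$ is the Borel subgroup generated by the images of $\sI_M$ and of the part of the parahoric lying in $LU^-$. Hence $y$ satisfies the hypothesis of Theorem \ref{thm-CT}.

For the weight $V_M$ of $K_M$ we use the vector $\mathbf v$ and the linear form $\xi\circ\dot y^{-1}$, which takes the value $1$ on $n_{K_M}\mathbf v$. We do the same for $V'_M$. With these choices,
\begin{equation}\label{eq-flat}
\cS(f)^\flat=\cS_{\dot y}(f^\flat).
\end{equation}
Convolution of operator-valued functions is normalized so that $K$ has volume one.

\begin{theorem}\label{thm-weights}
\textup{(1)} If $n$ lifts an element $w$ admissible for $(V,V')$, then
\[
\cS(\theta_n)=\sum_{v\in D(w)}\epsilon(vw^{-1})\,\phi_{n,\chi_V}(\dot y^{-1}\dot x_v)\,\theta^M_{\dot x_v},\qquad x_v=y\bullet v.
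\]
\textup{(2)} If $n_1,n_2$ lift elements $w_1,w_2$ admissible for $(V',V'')$ and $(V,V')$ respectively, then
\begin{equation}\label{eq-conv-weights}
\theta_{n_1}*\theta_{n_2}=\sum_{v_1,v_2}\epsilon(v_1w_1^{-1}v_2w_2^{-1})\,\phi_{n_1,\chi_{V'}}(\dot v_1)\,\phi_{n_2,\chi_V}(n_K\dot v_1^{-1}\dot v)\,\theta_{\dot v}.
\end{equation}
Here $v_i\in D(w_i)$, the element $v_1$ is longest in $v_1W_K$, and $v=(v_1w_K)\star v_2$.
\end{theorem}

\begin{proof}
(1) We have $y^{-1}x_v\le v$ by the definition of $\bullet$. So \eqref{eq-restrict} and Theorem \ref{thm-prop}(2) show that $\cS_{\dot y}(\phi_n|_v)$ equals $\phi_n(\dot y^{-1}\dot x_v)\phi^M_{\dot x_v}$ if $x_v\in W_M$, and is zero otherwise. By \eqref{eq-theta} and \eqref{eq-flat}, this expands $\cS(\theta_n)^\flat$ in the basis $\phi^M_{\dot x}$. By Proposition \ref{prop-basis} for $M$, the coefficients with admissible index are those of $\cS(\theta_n)$.

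(2) By \eqref{eq-factor}, we have $\theta_{n_1}^\flat=\beta*\mu_{V'}$ with
\[
\beta=\sum_{v_1}\epsilon(v_1w_1^{-1})\,\phi_{n_1}(\dot v_1)\,\phi_{\dot v_1n_K^{-1}}.
\]
Let $1_{V'}$ be the unit of $\cH_K(V')$. The $V'^*$-valued functions $\xi''\circ\theta_{n_1}$ and $\beta*(\xi'\circ1_{V'})$ are right $K$-equivariant and agree on $\mathbf v'$, so they are equal. By associativity, $(\theta_{n_1}*\theta_{n_2})^\flat=\beta*\theta_{n_2}^\flat$. By \eqref{eq-restrict} and Theorem \ref{thm-prop}(1),
\[
\phi_{\dot v_1n_K^{-1}}*(\phi_{n_2}|_{v_2})=\phi_{n_2}(n_K\dot v_1^{-1}\dot v)\,\phi_{\dot v}.
\]
We conclude by Proposition \ref{prop-basis} again.
\end{proof}

\begin{example}\label{ex-SL2}
Let $G=\mathrm{SL}_2$, let $K$ be hyperspecial with $\Delta_K=\{s\}$, and let $M=A$. Let $s_0$ be the other simple reflection, and put $z=s_0s$. Take $V$ trivial and $V'$ the Steinberg weight. The admissible elements are $w=sz^j$ with $j\ge1$, and $D(w)=\{sz^j,z^j\}$. We have $y=s$, $s\bullet sz^j=z^j$ and $s\bullet z^j=z^{j-1}$. Therefore
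\[
\cS(\theta_{\dot w})=e^{z^j}-e^{z^{j-1}},
\]
in accordance with \cite[Theorem 1.1]{AHV}. The image of $\cS$ is nonzero and lies in the augmentation ideal. So no basis of $\cH_K(V,V')$ is sent to multiples of the elements $e^{z^j}$.
\end{example}

\subsection{The case of a special parahoric}
Assume in addition that $K$ is special and $M=C_G(A)$. Let $\sK\subset LG$ be the parahoric group. We take $n_{K_M}=1$, so that $\dot y=n_K^{-1}$.

For $z\in\Lambda_-$, conjugation by $\dot z$ expands $\sK\cap LU$, contracts $\sK\cap LU^-$, and normalizes $\sI_M$. Hence $w=w_Kz$ and its inverse send the simple affine roots of $\sK$ to negative roots. By the Cartan decomposition \cite[\S6]{HV}, these $w$ are exactly the longest elements of the double cosets in $W_K\backslash W^\sigma/W_K$. Put $n=n_K\dot z$ and $\sI'=\dot y\sI\dot y^{-1}$. We have
\begin{equation}\label{eq-antidom}
\dot z^{-1}(\sI'\cap LU)\dot z\subset\sI,\qquad \dot z\,\sI_M(\sI\cap LU^-)\,\dot z^{-1}\subset\sI'.
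\end{equation}
The first inclusion and the Iwahori factorization of $\sI'$ give $\dot y\sI n\sI\subset\sJ\dot z\sI$. So $y\bullet w=z$ by Lemma \ref{lem-dense}. The second inclusion shows that every affine root $\beta>0$ with $w\beta<0$ belongs to $U$.

Fix a weight $V$, and suppose that $z$ fixes $\chi=\chi_V$. Choose a $P$-dominant cocharacter of $A$ whose stabilizer in $W_K$ is generated by $\Delta_K\setminus\Sigma(V)$. Using an inner product invariant under $W$ and $\sigma$, and rescaling, regard it as a character $\nu$ of $\sS$. Then $z\nu=\nu$, and $\langle\nu,\beta^\vee\rangle\ge0$ for every affine root $\beta$ belonging to $U$.

The function $\nu\circ\pr_n$ extends to a regular function $f_\nu$ on $X_w$. Indeed, take a reduced word $\tau s_1\cdots s_d$ for $w$ in $W$. The pullback of $\nu\circ\pr_n$ along the Demazure map is, up to a unit, the product of the functions $(s_{i+1}\cdots s_d\nu)\circ\pr_{\dot s_i}$. By \eqref{eq-SL2}, the $i$th factor vanishes along $X_1$ to order $\langle\nu,\beta_i^\vee\rangle$, where $\beta_i=s_d\cdots s_{i+1}\alpha_{s_i}$. This order is nonnegative because $\beta_i>0$ and $w\beta_i<0$. The product is therefore regular, and it descends by \S\ref{sect-notation}(b).

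The open set $\{f_\nu\ne0\}$ is a union of cells and is defined over $k$. Let $\cE^V_{\dot z}$ be the restriction of $\cE_n(\cL_\chi)$ to this set, extended by zero.

\begin{theorem}\label{thm-special}
\textup{(1)} We have $\CT(\dot y\cE^V_{\dot z})\cong\cE^M_{\dot z}(\cL_\chi)$.

\noindent\textup{(2)} The trace function of $\cE_{\dot z}^V$ is $\psi_{\dot z}^\flat$ for a unique $\psi_{\dot z}\in\cH_K(V)$. As $z$ runs through the elements of $\Lambda_-$ fixing $\chi$, the $\psi_{\dot z}$ form a basis. They satisfy $\cS(\psi_{\dot z})=e^{\dot z}$ and $\psi_{\dot z_1}*\psi_{\dot z_2}=\psi_{\dot z_1\dot z_2}$.
\end{theorem}

\begin{proof}
(1) Since $z\nu=\nu$, the function $g\mapsto f_\nu(\dot y^{-1}g)$ on $\dot yX_w$ is invariant under conjugation by $\lambda$. It is therefore constant along the fibers of $\rho$. So $\CT(\dot y\cE^V_{\dot z})$ is obtained from $\CT(\dot y\cE_n)$ by restricting to the locus where this function is nonzero. By Theorem \ref{thm-CT}, $\CT(\dot y\cE_n)\cong\cE^M_{\dot z}$. The support $\dot z\sS$ of this sheaf lies in that locus.

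(2) Let $\varphi$ be the trace function. We check that it is right typical, in the sense of the proof of Proposition \ref{prop-basis}. For $s\in\Delta_K$, the restriction of $f_\nu$ to a coset $g\sP_s$ is a section of the line bundle on $\sP_s/\sI$ defined by $\nu$.

If $s\notin\Sigma(V)$, this bundle is trivial, so $\{f_\nu\neq0\}$ is a union of cosets. Then $\varphi$ satisfies the same equation as $\phi_n$, which is the required one because $ws<w$.

If $s\in\Sigma(V)$, the bundle is non-trivial, so $f_\nu$ vanishes somewhere on $g\sP_s/\sI$. Its zero set is a closed union of cells, and so contains the point of $g\sP_s/\sI$ in the smallest cell. The other rational points lie in the largest cell, which meets $g\sP_s/\sI$ in an affine space of positive dimension. Since $s$ is integral, $h\mapsto\varphi(h)\gamma_s(h^{-1}g)$ is, up to a scalar, the trace function of a local system of rank at most one on this affine space. It is thus constant, and its sum is zero. Hence $\varphi*\gamma_s=0$.

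The same argument applies on the left, because $w\chi=w_K\chi$, $w\nu=w_K\nu$ and $\Sigma(V^*)=w_K\Sigma(V)w_K$. So $\psi_{\dot z}$ exists, and its leading term is $\theta_n$. Every admissible element is of the form $w_Kz$ with $z\chi=\chi$, so the $\psi_{\dot z}$ form a basis. Part (1) and \eqref{eq-flat} give $\cS(\psi_{\dot z})=e^{\dot z}$. In particular $\cS$ is injective. As $\cS$ is an algebra homomorphism for special $K$ \cite{HV}, the product formula follows.
\end{proof}

\subsection{The case of positive depth}
Now let $\sK\subset\sI_1$ be a Moy--Prasad group of positive depth at a point in the closure of the alcove, and put $K=\sK(k)$. We use the minimal congruent filtration on $T$, and we need the following properties \cite[Chapters 7 and 13]{KP}. The group $\sK$ is normal of finite codimension in $\sI$. Inside any big cell, it is the product of a connected subgroup of $LT$ normalized by $N(\breve F)$ and of connected filtration subgroups of the root groups.

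These properties show that $\sK\cap n\sK n^{-1}$ is connected for $n\in N(\breve F)$. By normality and the Bruhat decomposition, $\sK\cap g\sK g^{-1}$ is connected for all $g$.

For $g\in G(F)$, the orbit $O=\sS\sK g\sS\sK/\sK$ is homogeneous under $(\sK\rtimes\sS)\times\sS$. Let $\mathsf{T}_g$ be the quotient of $\sS\times\sS$ by the image of the stabilizer of $g$, and let $\pr_g\colon O\to\mathsf{T}_g$ be the natural map. Its fibers are $\sK$-orbits with connected stabilizers. By Lang's theorem,
\begin{equation}\label{eq-Lang}
K\backslash O(k)=\mathsf{T}_g(k).
\end{equation}
For a character $\chi\colon\mathsf{T}_g(k)\to\Ql^\times$, let $\Phi_{g,\chi}$ be the trace function of $\IC(\pr_g^*\cL_\chi)$ on $\overline O$. It is a compactly supported $K$-bi-invariant function on $G(F)$.

The map $LG/\sK\to\Fl$ is affine, so $\overline O$ is covered by invariant affine open subsets by \S\ref{sect-notation}(c). Let $Z$ be its source. Fix a homomorphism to $C$ from the ring of algebraic integers in $\Ql$.

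\begin{theorem}\label{thm-depth}
\textup{(1)} The values of $\Phi_{g,\chi}$ are algebraic integers. Choose one point $g$ in each orbit with a rational point, and let $\chi$ vary. Then the reductions of the $\Phi_{g,\chi}$ form a basis of $\cH_K$.

\noindent\textup{(2)} For $m\in M(F)$, the value $\cS(\Phi_{g,\chi})(m)$ equals $\Phi_{g,\chi}(m)$ if $m\in Z$, and is divisible by $q$ otherwise.
\end{theorem}

\begin{proof}
The action of $\Gm$ on $\mathsf{T}_g$ is by translations. After replacing $\lambda$ by a positive multiple, we may therefore assume that $\pr_g^*\cL_\chi$ is equivariant. Over a finite extension of $k$, each invariant affine open subset of $\overline O$ is the perfection of an affine $\Gm$-variety of finite type: take the algebra generated by suitable $p$-power powers of homogeneous generators. So Proposition \ref{prop-div} applies to these subsets, and it gives integrality.

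The group $\mathsf{T}_g(k)$ is abelian of order prime to $p$. By \eqref{eq-Lang}, the reductions of its characters give a basis of the $K$-invariant functions $O(k)\to C$. Since $\overline O\setminus O$ is a union of orbits of smaller dimension, (1) follows by triangularity.

For (2), we first check that the points of $LG/\sK$ tending to $m$ as $t\to0$ form the orbit $LU\cdot m$. We may translate to $m=1$. By \S\ref{sect-notation}(d), it then suffices to consider points of $\sI/\sK$. There the claim follows from the Iwahori factorizations of $\sI$ and $\sK$.

The rational points of $LU\cdot m$ are $mU(F)K/K$, because $LU\cap\sK$ is connected. By the trace formula, $\cS(\Phi_{g,\chi})(m)$ is the trace of Frobenius on the compactly supported cohomology of $\overline O\cap(LU\cdot m)$ with coefficients in $\IC(\pr_g^*\cL_\chi)$. If $m\notin\overline O$, this set is empty. If $m\in Z$, it is $\{m\}$ by Lemma \ref{lem-source}. Otherwise, choose an invariant affine open neighborhood $\Omega$ of $m$. If $\Omega$ met $Z$, then $m=r(m)$ would lie in $Z$. So $\Omega$ has a function of positive degree, and Proposition \ref{prop-div}(2) finishes the proof.
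\end{proof}

\begin{remark}
For $K=I_1$ and $g=n$, the function $\Phi_{n,\chi}$ reduces to $\phi_{n,\overline\chi}$, where $\overline\chi$ is the reduction of $\chi$. So the bases in Theorems \ref{main-satake} and \ref{main-depth} are compatible. To see this, let $\mathcal D$ be the $\ell$-adic version of the twisted product in the proof of Proposition \ref{prop-Dem}, and let $\pi$ be the Demazure map. The sheaf $\mathcal D$ is a clean extension, hence pure of weight $0$, and the trace function of $R\pi_*\mathcal D$ reduces to $\phi_{n,\overline\chi}$. Cutting $s$-lines as in Lemma \ref{lem-stalk} shows inductively that the eigenvalues on its stalks are powers of $q$ times roots of unity.

By the decomposition theorem, the constituents of $R\pi_*\mathcal D$ other than $\IC(\pr_n^*\cL_\chi)$ are intersection complexes on smaller Schubert schemes. Their multiplicity spaces in degree $i$ are pure of weight $i$ and are subquotients of these stalks. Only $i>0$ occurs, since $R^0\pi_*\mathcal D=j_*\pr_n^*\cL_\chi$. Hence these constituents contribute multiples of $q$.
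\end{remark}

\end{document}
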